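\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\title{A simpler comparison of efficient frontiers\\ at fixed capacity and at fixed generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Portfolios of wind and solar plants can be optimized at fixed installed capacity or at fixed mean generation.
Castro et al.\ (2021) showed that the second formulation discards every portfolio of the first whose standard deviation is below that of the portfolio with minimal coefficient of variation.
We prove this theorem by dividing two inequalities, each of which is read directly from a definition.
The proof needs no conversion formulas between the models, no capacity factors and no auxiliary theorem.
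It also covers the case in which several portfolios attain the minimal coefficient of variation.
\end{abstract}

\section*{Keywords}
Efficient frontier, Coefficient of variation, Portfolio selection, Renewable generation.

\section*{Definitions}
\begin{description}
\item[CV] Coefficient of variation
\item[MPT] Modern Portfolio Theory
\item[SD] Standard deviation
\end{description}

\section{Introduction}

The output of wind and solar plants fluctuates with the weather, and planners can dampen these fluctuations by mixing sites and technologies.
Modern Portfolio Theory (MPT) (Markowitz 1952) is a common tool for choosing the mix.
In this application, a portfolio is judged by three quantities:
\begin{enumerate}
\item its mean generation, which should be high;
\item the standard deviation (SD) of its generation, which should be low;
\item its installed capacity, which should also be low.
\end{enumerate}

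Fixing one quantity and trading off the other two gives an \emph{efficient frontier}.
Many studies fix capacity (Roques et al.\ 2010; Shahriari and Blumsack 2018; Hu et al.\ 2019), whereas Novacheck and Johnson (2017) fix generation.
Castro et al.\ (2021) call these formulations Model~C and Model~G.
Their main theorem (Appendix~A, Theorem~2) concerns the portfolio $cv$ with minimal coefficient of variation (CV), i.e., minimal ratio of SD to mean generation.
It says that an efficient portfolio of Model~C with lower SD than $cv$ is never efficient when resized for Model~G.

Theirs is the only earlier proof of this statement that we know, and it has three stages.
They derive formulas that convert SD from one model to the other, deduce that $cv$ has the strictly lowest SD in Model~G, and then compare capacity factors to show that $cv$ dominates the portfolio in question.

Related ideas are older in finance.
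Scaling the portfolio with the best ratio of return to risk goes back to Tobin (1958), and unused capacity plays the part of cash in his model.
Ehrbar (1993) defines efficiency across portfolios of different net worth.
Armstrong (2016) argues that MPT becomes simpler when portfolios are not normalized by their cost.

In this work, we keep the comparison portfolio of Castro et al., a rescaled copy of $cv$, and leave quantities unnormalized, as Armstrong does.
Our contribution is a shorter deduction: starting from an efficient portfolio of Model~G, the theorem reduces to one division.

Section~\ref{methods} describes the models and the two simplifications.
Section~\ref{results} assesses what they save and where the argument stops, and Section~\ref{conclusions} concludes.
Appendix~\ref{proof} contains the formal statements and complete proofs, which use no outside results.

\section{Methods}\label{methods}

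Consider $N$ plants whose outputs per unit of capacity have means $\mu_i>0$ and covariances $\sigma_{ij}$.
A portfolio is a nonzero vector $p=(P_1,\dots,P_N)$ of capacities $P_i\ge0$.
Its installed capacity, mean generation and SD are
\begin{equation}\label{eq:quantities}
C_p=\sum_{i=1}^N P_i,\qquad
G_p=\sum_{i=1}^N P_i\mu_i,\qquad
\sigma_p=\sqrt{\sum_{i=1}^N\sum_{j=1}^N P_iP_j\sigma_{ij}}.
\end{equation}
Model~C fixes $C_p=C_F>0$ and seeks high $G_p$ and low $\sigma_p$.
Model~G fixes $G_p=G_F>0$ and seeks low $C_p$ and low $\sigma_p$.

\subsection{Simplification 1: comparing at equal generation}

Resizing a portfolio multiplies all three quantities in \eqref{eq:quantities} by the same factor, so their ratios do not change.
The theorem involves two such ratios: $\sigma_p/G_p$ selects $cv$, and $\sigma_p/C_p$ ranks portfolios by their SD in Model~C.
We may therefore make the whole comparison at generation $G_F$.
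There, minimal CV means minimal SD, and nothing has to be converted.

\subsection{Simplification 2: starting from efficiency}

To show that a portfolio is dominated, the original proof has to establish an inequality for each of the two objectives.
We assume instead that the portfolio is efficient, and this assumption supplies the second inequality: a competitor with no more SD must use at least as much capacity.
The competitor then has no more SD per unit of capacity.
When the competitor is the rescaled $cv$, this is the theorem.

\section{Results and discussion}\label{results}

\subsection{Effect of the simplifications}

Table~\ref{tab:comparison} compares the two proofs of the main theorem.
The column for Castro et al.\ includes the proof of their Theorem~1, on which their main theorem depends.
We recover that statement as well, but do not use it.

\begin{table}[ht]
\centering
\caption{Ingredients of the two proofs.}\label{tab:comparison}
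\begin{tabular}{lcc}
\toprule
 & Castro et al.\ (2021) & This work\\
\midrule
Displayed formulas & 11 & 1\\
\quad of which normalization or conversion formulas & 5 & 0\\
Auxiliary theorems & 1 & 0\\
Comparison of capacity factors & yes & no\\
Uses uniqueness of the minimal CV portfolio & yes & no\\
Uses that the rescaled $cv$ is efficient in Model G & yes & no\\
\bottomrule
\end{tabular}
\end{table}

The original proof takes the CV of $cv$ to be strictly below that of every other mix, and this can fail.
Suppose there are two plants with variable output, and the first always produces half as much per MW as the second.
Then all mixes have the same CV, and all are efficient in Model~C.
Our proof applies unchanged: with the second plant as $cv$, it excludes every other mix from the frontier of Model~G.

\subsection{Limitations and further research}

The proof uses only that $C_p>0$, $G_p>0$ and $\sigma_p\ge0$ are proportional to portfolio size.
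Hence, SD may be replaced by another risk measure with these properties, such as the lower semideviation.
The argument does not cover a fluctuating demand of fixed size or upper limits on individual plants, because these do not scale with the portfolio.

Capacity may likewise be replaced by total cost, provided that this is done in both models.
The threshold then refers to SD per unit of cost, and a portfolio with lower SD per MW than $cv$ can remain efficient.
For instance, take two uncorrelated plants with means $0.2$ and $0.4$, SD $0.1$ each, and costs of $1$ and $4$ per MW.
For $C_F=1$, the Cauchy--Schwarz inequality gives $cv=(\frac13,\frac23)$, while $p=(\frac12,\frac12)$ is the unique portfolio of lowest SD.
The portfolios with the same generation as $p$ have the form $(\frac12+2t,\frac12-t)$, with cost $\frac52-2t$ and variance $0.01(\frac12+t+5t^2)$.
Negative $t$ raises the cost and positive $t$ raises the variance, so $p$ is efficient when cost is minimized at fixed generation.

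\section{Conclusions}\label{conclusions}

We gave a shorter proof of the theorem of Castro et al.\ (2021) by (i) comparing portfolios at equal generation and (ii) using efficiency as the hypothesis.
The proof also shows why the theorem holds.
Compared with any efficient portfolio of the same generation, the minimal CV mix has no more SD and no less capacity.
Therefore, no such portfolio has a lower SD per unit of capacity.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Armstrong, J. (2016). ``The Markowitz Category''. arXiv:1611.07741.
\item Castro, G. M., C. Kl\"ockl, P. Regner, J. Schmidt and A. O. Pereira Jr.\ (2021). ``Improvements to Modern Portfolio Theory based models applied to electricity systems''. arXiv:2105.08182.
\item Ehrbar, H. G. (1993). ``A Revised Geometry of Mean-Variance Efficient Portfolios''. \emph{Metroeconomica} 44(3), 215--238.
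\item Hu, J., R. Harmsen, W. Crijns-Graus and E. Worrell (2019). ``Geographical optimization of variable renewable energy capacity in China using modern portfolio theory''. \emph{Applied Energy} 253, 113614.
\item Markowitz, H. (1952). ``Portfolio Selection''. \emph{The Journal of Finance} 7(1), 77--91.
\item Novacheck, J. and J. X. Johnson (2017). ``Diversifying wind power in real power systems''. \emph{Renewable Energy} 106, 177--185.
\item Roques, F., C. Hiroux and M. Saguan (2010). ``Optimal wind power deployment in Europe -- A portfolio approach''. \emph{Energy Policy} 38(7), 3245--3256.
\item Shahriari, M. and S. Blumsack (2018). ``The capacity value of optimal wind and solar portfolios''. \emph{Energy} 148, 992--1005.
\item Tobin, J. (1958). ``Liquidity Preference as Behavior Towards Risk''. \emph{The Review of Economic Studies} 25(2), 65--86.
\end{list}

\appendix
\numberwithin{equation}{section}
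\section{Proof}\label{proof}

We use the quantities in \eqref{eq:quantities} and number the theorems as Castro et al.\ do.
Within a model, a portfolio \emph{dominates} another if it is at least as good in both objectives and strictly better in one.

\begin{definition}
$\mathcal E_C$ is the set of portfolios that are undominated among those of capacity $C_F$, the objectives being high generation and low SD.
\end{definition}

\begin{definition}\label{def:G}
$\mathcal E_G$ is the set of portfolios that are undominated among those of generation $G_F$, the objectives being low capacity and low SD.
\end{definition}

\begin{definition}\label{def:equiv}
We write $p\equiv q$ if $q=tp$ for some $t>0$, i.e., if $p$ and $q$ have the same plant shares.
By \eqref{eq:quantities}, they then have the same ratios $\sigma/G$ and $\sigma/C$.
\end{definition}

\begin{definition}\label{def:cv}
$cv$ is any portfolio that minimizes $\sigma/G$ among those of capacity $C_F$.\footnote{Castro et al.\ divide SD by the capacity factor $G/C_F$, which gives the same minimizers. The proof of Theorem~\ref{th:main} compares the CV of $cv$ only with that of $p^C$, so it is equally valid if the minimum is taken over $\mathcal E_C$ alone.}
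\end{definition}

\begin{theorem}\label{th:min}
Suppose that the minimizer $cv$ is unique,\footnote{Castro et al.\ assume this implicitly. It cannot simply be dropped here: with just two plants of identical output, all portfolios of generation $G_F$ are efficient and have the same SD.} and let $q\equiv cv$ have generation $G_F$.
Then $\sigma_q<\sigma_p$ for every other portfolio $p$ of generation $G_F$, and in particular for every other $p\in\mathcal E_G$.
\end{theorem}

\begin{proof}
The only multiple of $cv$ with generation $G_F$ is $q$, so $p\not\equiv cv$.
By uniqueness and Definition~\ref{def:equiv}, $\sigma_q/G_F<\sigma_p/G_F$.
\end{proof}

The main theorem needs neither Theorem~\ref{th:min} nor uniqueness.

\begin{theorem}\label{th:main}
If $p^C\in\mathcal E_C$ and $\sigma_{p^C}<\sigma_{cv}$, then no $p\in\mathcal E_G$ satisfies $p\equiv p^C$.
\end{theorem}

\begin{proof}
Suppose that $p\in\mathcal E_G$ and $p\equiv p^C$, and let $q\equiv cv$ have the same generation as $p$.
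The CV of $q$ is at most that of $p$, so $\sigma_q\le\sigma_p$.
Since $q$ does not dominate $p$, we have $C_q\ge C_p$.
Dividing,
\begin{equation}
\frac{\sigma_{cv}}{C_F}=\frac{\sigma_q}{C_q}\le\frac{\sigma_p}{C_p}=\frac{\sigma_{p^C}}{C_F},
\end{equation}
contrary to $\sigma_{p^C}<\sigma_{cv}$.
\end{proof}

\end{document}
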